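\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\dis}{\mathtt{dis}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\td}{t_{\mathtt{dis}}}
\newcommand{\Xin}{X_{\mathtt{in}}}

\title{Metric DBSCAN by Greedy Thinning:\\ Exact, Approximate, and Streaming Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DBSCAN clusters the points of a metric space according to their local density. Mo, Song, and Ding (2024) studied it when the inliers have constant doubling dimension and the outliers are arbitrary. They showed that its $\rho$-approximate version can be solved in time linear in the input size $n$, and in three streaming passes with memory independent of $n$. We give a short, self-contained proof of this result with the same bounds. It rests on one rule: discard a point when $MinPts$ retained points are already close to it. Their paper also states near-linear time bounds for exact DBSCAN. These cannot be proved, because exact DBSCAN needs $\Omega(n^2)$ distance evaluations even in doubling dimension two, with no outliers and aspect ratio $O(n)$. We prove instead that the stated running times are achievable for every fixed $\rho>0$, with core points, border points, and outliers all identified exactly.
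\end{abstract}

\section{INTRODUCTION}

{\em Density-based clustering} treats the crowded regions of a data set as clusters and the isolated points as noise. Its best known formulation is \textbf{DBSCAN}, due to Ester et al.~\cite{ester}, which has a radius parameter $\epsilon$ and a density threshold $MinPts$. A direct implementation on $n$ points examines all pairs.

Faster methods were first developed for Euclidean data. Gunawan~\cite{gunawan} used a grid to obtain $O(n\log n)$ time in the plane. Gan and Tao~\cite{gantao} gave evidence that $\Omega(n^{4/3})$ time is necessary from dimension three on. They therefore introduced {\em $\rho$-approximate DBSCAN}, in which points at distance between $\epsilon$ and $(1+\rho)\epsilon$ may or may not be linked, and solved it in expected linear time for fixed $\rho$ and fixed dimension.

Grids are unavailable in an abstract metric space. Ding and Yang~\cite{dingyang} proposed to assume that the inliers have low doubling dimension, and used $k$-center clustering to speed up range queries. Mo, Song, and Ding~\cite{msd} then stated worst-case bounds for the exact, approximate, and streaming problems in this setting. Their analysis combines a variant of Gonzalez's algorithm, lists of neighboring balls, and amortized counting. It is the only earlier proof of the approximate and streaming bounds that we know.

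\medskip
\noindent\textbf{Our results and the key idea.}
Let $D$ and $\Delta$ be the doubling dimension and the diameter of the inliers, $z$ the number of outliers, and $\td$ the cost of evaluating a distance. There are two main claims in~\cite{msd}. We reprove one and refute the other. (Statement numbers from~\cite{msd} refer to its arXiv version.)

\textbf{(1)} Theorems 2--4 of~\cite{msd} say that, for $0<\rho\le2$, the $\rho$-approximate problem can be solved in $O(nM\td)$ time, and in three passes with $O(M)$ memory, where
\begin{equation}\label{eq:M}
M=1+\Big(\frac{\Delta}{\rho\epsilon}\Big)^D+z .
\end{equation}
(The additive $1$ is left implicit there.) We prove all of this in Theorems~\ref{thm:correct}--\ref{thm:stream}, with a single deterministic algorithm. The idea is to drop a point only when $MinPts$ stored points lie near it. These points certify that the dropped point is a core point, and they are core points themselves, so any of them can stand in for it. Everything else is brute force on the stored points.

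\textbf{(2)} For exact DBSCAN, Theorem 1 of~\cite{msd} states a running time of $O(n\log\Phi\cdot\td)$ when the whole input is doubling and has aspect ratio $\Phi$. Section 3.1 there states a related bound that allows arbitrary outliers. We give no proof of these statements, since both are false (Theorem~\ref{thm:lower}). Corollary~\ref{cor:repair} recovers both running times for every fixed $\rho>0$, with exact output whenever the clustering is stable.

\subsection{Preliminaries}

\noindent\textbf{Notations.}
The input is an $n$-point metric space $(X,\dis)$, accessed through distance evaluations of cost $\td\ge1$. We write $\B(p,t)=\{q\in X:\dis(p,q)\le t\}$ and abbreviate $MinPts$ to $k$. As in~\cite{msd}, $k$ is a constant. Memory is counted in stored points and words.

\subsubsection{DBSCAN and Its Relaxation}

A point $p$ is a \textbf{core point} if $|\B(p,\epsilon)|\ge k$. A non-core point is a \textbf{border point} if some core point lies within $\epsilon$ of it, and an \textbf{outlier} otherwise. A point $p$ is \textbf{$t$-reachable} from a core point $q$ if there is a sequence from $q$ to $p$ whose steps have length at most $t$ and whose members, except possibly $p$, are core points.

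\begin{definition}[\cite{ester,gantao}]\label{def:approx}
A non-empty set $C\subseteq X$ is a $\rho$-approximate cluster if it satisfies:
\begin{itemize}
\item \textbf{maximality:} every point that is $\epsilon$-reachable from a core point of $C$ belongs to $C$;
\item \textbf{connectivity:} any two points of $C$ are $(1+\rho)\epsilon$-reachable from a common core point of $C$.
\end{itemize}
The $\rho$-approximate DBSCAN problem asks for a family of such clusters in which each core point appears exactly once. Exact DBSCAN is the case $\rho=0$.
\end{definition}

Let $G_t$ be the graph on the core points that joins pairs at distance at most $t$. The exact clusters are the sets $\bigcup_{p\in K}\B(p,\epsilon)$, where $K$ ranges over the components of $G_\epsilon$. A border point can lie in several clusters, and our algorithm reports all of them.

\subsubsection{Doubling Dimension}

A metric space has doubling dimension at most $D$ if each of its balls is covered by $2^D$ of its balls of half the radius. We take $D\ge1$. Let $\Xin$ be the set of core and border points, let $\Delta$ be its diameter (zero if it is empty), and let $z=n-|\Xin|$.

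\begin{assumption}[\cite{dingyang,msd}]\label{ass}
The space $(\Xin,\dis)$ has doubling dimension at most a constant $D$.
\end{assumption}

The algorithms are not told $D$, $\Delta$, or $z$. We use doubling only through the following standard fact.

\begin{proposition}\label{prop:cover}
In a space of doubling dimension at most $D$, a set of diameter at most $a$ is covered by at most $\max\{1,4a/b\}^D$ sets of diameter at most $b$, for every $b>0$.
\end{proposition}
\begin{proof}
Take the least $j\ge0$ with $a/2^j\le b/2$, so that $2^j\le\max\{1,4a/b\}$. Enclose the set in a ball of radius $a$ and halve the radius $j$ times. This gives at most $2^{jD}$ balls of radius at most $b/2$.
\end{proof}

\noindent\textbf{Organization.}
Section~\ref{sec:thin} introduces the thinning rule. Section~\ref{sec:exact} treats exact DBSCAN, and Section~\ref{sec:approx} treats the approximate and streaming problems. The proof of result (1) consists of Proposition~\ref{prop:cover} and Sections~\ref{sec:thin}, \ref{sec:main}, and~\ref{sec:stream}.

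\section{Greedy Thinning}\label{sec:thin}

Algorithm~\ref{alg:thin} reads the input once, in any order. For $k=1$ it is the usual greedy construction of a net, also known as the leader algorithm~\cite{hartigan}.

\begin{algorithm}[ht]
\caption{\textsc{Greedy Thinning}}\label{alg:thin}
\KwIn{$X$, $k$, and a radius $0<r\le\epsilon/2$}
$S\leftarrow\emptyset$.

For each $p\in X$ in turn, add $p$ to $S$ if $|S\cap\B(p,r)|<k$.

\Return{$S$}
\end{algorithm}

\begin{lemma}\label{lem:rep}
Every point outside $S$ is a core point, and every core point is within distance $r$ of a core point in $S$.
\end{lemma}
\begin{proof}
If $p\notin S$, then $\B(p,r)$ contains $k$ points of $S$. This ball has diameter at most $2r\le\epsilon$, so all of its points are core points, including $p$ and those $k$ points. A core point in $S$ is at distance zero from itself.
\end{proof}

\begin{lemma}\label{lem:size}
A set of diameter at most $r$ contains at most $k$ points of $S$. Hence, under Assumption~\ref{ass},
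\[
|S|\le k\max\{1,4\Delta/r\}^D+z .
\]
\end{lemma}
\begin{proof}
If the set contained $k+1$ points of $S$, the last of them to arrive would have been discarded. For the second statement, cover $\Xin$ by Proposition~\ref{prop:cover} with $a=\Delta$ and $b=r$, and add the $z$ outliers.
\end{proof}

\section{Exact Metric DBSCAN Needs Quadratic Time}\label{sec:exact}

Exact proximity problems are known to be hard in doubling metrics. Quadratic query lower bounds were given for all nearest neighbors by Har-Peled and Mendel~\cite{hm} and for minimum spanning trees by Andoni et al.~\cite{anoy}; see~\cite{hhsy} for the approximate spanning tree problem. The argument below is of the same standard kind: it hides one slightly shorter distance among many equal ones. As in the reduction of~\cite{gantao}, the hard question is whether there is one cluster or two.

\begin{theorem}\label{thm:lower}
Let $m\ge\max\{2,k\}$, $n=2m$, and $\epsilon=m$. There is a family of $n$-point metrics, each with doubling dimension at most $2$, minimum distance $1$, diameter $m+1$, and no outliers, with the following property. Any algorithm that solves exact DBSCAN with probability at least $2/3$ on each member makes at least $n^2/12$ distance evaluations in expectation on some member.
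\end{theorem}

\begin{proof}
Take two sides $\{a_1,\dots,a_m\}$ and $\{b_1,\dots,b_m\}$. Define the metric $d_0$ by
\[
d_0(a_i,a_j)=d_0(b_i,b_j)=|i-j|,\qquad d_0(a_i,b_j)=m+1 .
\]
For $1\le u,v\le m$, obtain $d_{uv}$ from $d_0$ by lowering the distance between $a_u$ and $b_v$ to $m$. The family consists of $d_0$ and all the $d_{uv}$.

These are metrics. Each side is a subset of the line, and a triangle that meets both sides has two edges with lengths in $\{m,m+1\}$ and one with length in $[1,m-1]$.

To bound the dimension, consider a ball of radius $2t$. If $2t<m$, it lies within one side, in an interval of length $4t$. If $2t\ge m$, each whole side lies in an interval of length $2t$. In both cases the ball splits into at most four sets of diameter at most $t$, and each of them lies in a ball of radius $t$.

Every point is within $\epsilon$ of its entire side, so every point is a core point. Thus $d_0$ has two clusters and each $d_{uv}$ has one. The algorithm reports two clusters with probability at least $2/3$ on $d_0$ and at most $1/3$ on $d_{uv}$. With the same random bits, the two runs are identical unless the run on $d_0$ evaluates the pair $(a_u,b_v)$. So that run evaluates this pair with probability at least $1/3$. Summing over all $u,v$ gives $m^2/3=n^2/12$.
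\end{proof}

On this family $\Phi=m+1$, $z=0$, $\Delta/\epsilon\le2$, and the minimum distance is $\delta=1$. Theorem 1 of~\cite{msd} would give time $O(n\log n\cdot\td)$. So would the bound
\[
O\big(n((\Delta/\epsilon)^D+z\log(\epsilon/\delta))\,\td\big)
\]
from Section 3.1 of~\cite{msd}, even with $z+1$ in place of $z$. Storing the distances in a table makes $\td=O(1)$, so both bounds contradict Theorem~\ref{thm:lower}.

\begin{remark}
The faulty step is Claim 1 of~\cite{msd}, used in Lemma 5 there. It asserts that a cover tree answers exact nearest neighbor queries with $2^{O(D)}\log\Phi$ distance evaluations. In our example, an index built on $\{a_1,\dots,a_m\}$ must in the worst case evaluate all $m$ distances from a query $b_v$ to find the exact distance to its nearest neighbor. The logarithmic bound for navigating nets~\cite{kl} concerns approximate nearest neighbors. The error affects the running time analysis of the exact algorithm in~\cite{msd}, not the correctness of its output.
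\end{remark}

\section{\texorpdfstring{$\rho$}{rho}-approximate Metric DBSCAN}\label{sec:approx}

Throughout this section $0<\rho\le2$; for larger $\rho$, a $2$-approximate solution suffices. Put $r=\min\{\rho,1\}\,\epsilon/2$. Then
\begin{equation}\label{eq:r}
\rho\epsilon/4\le r\le\epsilon/2
\qquad\text{and}\qquad
\epsilon+2r\le(1+\rho)\epsilon .
\end{equation}

\subsection{Linear Time Algorithm via Thinning}\label{sec:main}

\noindent\textbf{The main idea.}
By Lemma~\ref{lem:rep}, only the points of $S$ need a density test, and those that pass it represent all the core points. Algorithm~\ref{alg:main} clusters these representatives and then passes their labels on.

\begin{algorithm}[ht]
\caption{\textsc{$\rho$-approximate DBSCAN via Thinning}}\label{alg:main}
\KwIn{$X$, $\epsilon$, $k$, $\rho$}
\textbf{First scan.} Compute $S$ by Algorithm~\ref{alg:thin} with radius $r$.

\textbf{Second scan.} Count $|\B(s,\epsilon)|$ for every $s\in S$. Let $S_*$ be the set of core points in $S$, and let $W=S\setminus S_*$.

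\textbf{Merge.} Find the components of the graph $H$ on $S_*$ that joins pairs at distance at most $\epsilon+2r$. These components serve as labels.

\textbf{Third scan.} For each $p\notin W$, choose $s_p\in S_*$ with $\dis(p,s_p)\le r$. Give the label of the component of $s_p$ to $p$ and to every point of $W\cap\B(p,\epsilon)$.

The points carrying a given label form a cluster. Unlabeled points are outliers.
\end{algorithm}

\begin{theorem}[Correctness]\label{thm:correct}
In any metric space, Algorithm~\ref{alg:main} returns a $\rho$-approximate DBSCAN solution. It also identifies the core points, border points, and outliers exactly.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rep}, $W$ is precisely the set of non-core points, and $s_p$ exists for every core point $p$. So each core point gets exactly one label, and a non-core point gets a label if and only if it is a border point. Let $C$ be the cluster labeled by a component $K$ of $H$. Note that $K\subseteq C$, since a point $p\in K$ is equal or adjacent to $s_p$.

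\textbf{Maximality.} Let $q\in C$ be a core point and let $\dis(p,q)\le\epsilon$. If $p\in W$, then $p$ receives the label of $q$. Otherwise $\dis(s_p,s_q)\le r+\epsilon+r$, so $s_p\in K$. In both cases $p\in C$. Induction along a sequence of such steps gives maximality.

\textbf{Connectivity.} Fix $o\in K$. By~\eqref{eq:r}, paths in $H$ make every point of $K$ $(1+\rho)\epsilon$-reachable from $o$. A core point of $C$ is one further step, of length at most $r$, from $K$. A non-core point of $C$ is one further step, of length at most $\epsilon$, from a core point of $C$.
\end{proof}

\begin{theorem}[Complexity]\label{thm:time}
Under Assumption~\ref{ass}, Algorithm~\ref{alg:main} takes $O(nM\td)$ time, where $M$ is given by~\eqref{eq:M}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:size} and~\eqref{eq:r} give $|S|\le k\max\{1,16\Delta/(\rho\epsilon)\}^D+z=O(M)$. Each scan compares each input point with the points of $S$. The merge is a breadth-first search that tests at most $|S|^2\le n|S|$ pairs.
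\end{proof}

\subsection{Streaming Data}\label{sec:stream}

The same algorithm works on a stream without modification.

\begin{theorem}\label{thm:stream}
Under Assumption~\ref{ass}, Algorithm~\ref{alg:main} runs in three passes with $O(M)$ memory and $O(nM\td)$ total time.
\end{theorem}

\begin{proof}
Each scan is one pass. We store $S$, with a counter and a component number for each of its points. The edges of $H$ are tested when needed and are never stored. In the third pass, a core point is output with its label on arrival. A point of $W$ has fewer than $k$ neighbors, so it collects fewer than $k$ labels, which are output when the pass ends. The memory is thus $O(k|S|)=O(M)$, and the time is that of Theorem~\ref{thm:time}.
\end{proof}

\subsection{When the Whole Input Is Doubling}\label{sec:fast}

This subsection supplies a replacement for the exact bounds of~\cite{msd} and is not needed for the theorems above. Let $\Delta_X$ and $\delta$ be the largest and smallest distances between distinct points of $X$, and let $\Phi=\Delta_X/\delta$. We keep $S$ in a simple form of the navigating nets of Krauthgamer and Lee~\cite{kl}.

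\begin{theorem}\label{thm:fast}
If $X$ has doubling dimension at most a constant $D$, then Algorithm~\ref{alg:main} can be implemented in time $O\big(n(\log(2+\Delta_X/\epsilon)+\rho^{-D})\,\td\big)$.
\end{theorem}

\begin{proof}
Since $\epsilon+2r\le2\epsilon$, the algorithm reduces to at most $4n$ queries of the form ``list $S\cap\B(x,2\epsilon)$'', together with the insertions into $S$.

\textbf{The structure.} Let $x_1$ be the first input point and let $r_i=2^ir$. By a preliminary scan, find the least $L\ge0$ with $r_L\ge\max_x\dis(x_1,x)$. We maintain a tree whose levels are sets $N_{-1}=S,N_0,\dots,N_L=\{x_1\}$. For $0\le i\le L$, the points of $N_i$ are more than $r_i$ apart, and each node on level $i-1$ has a parent in $N_i$ within distance $r_i$. Initially every level holds just $x_1$.

\textbf{Queries.} Put $Q_i=N_i\cap\B(x,2\epsilon+2r_i)$, so that $Q_L=\{x_1\}$ and $Q_{-1}$ contains the answer. The parent of a node in $Q_{i-1}$ is within $2\epsilon+2r_{i-1}+r_i=2\epsilon+2r_i$ of $x$. Hence $Q_{i-1}$ is found by testing the children of the nodes in $Q_i$.

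These children lie in $\B(x,2\epsilon+3r_i)$. A set of diameter at most $r_{i-1}$ contains at most $k$ of them, by separation if $i\ge1$ and by Lemma~\ref{lem:size} if $i=0$. By Proposition~\ref{prop:cover}, there are $O(1+(\epsilon/r_i)^D)$ of them. Summing over $i$, a query tests
\[
O\big(L+1+(\epsilon/r)^D\big)=O\big(\log(2+\Delta_X/\epsilon)+\rho^{-D}\big)
\]
nodes, where we used $\log(\epsilon/r)\le(\epsilon/r)^D$ and $\epsilon/r\le4/\rho$.

\textbf{Insertions.} To insert $x$, run the query for $x$ and add $x$ to $N_{-1}$. For $0\le i\le L$, let $y_i$ be a point of $Q_i$ within $r_i$ of $x$. If there is none, add $x$ to $N_i$ and set $y_i=x$; this never happens for $i=L$. Attach each new node on level $i-1$ to $y_i$. Separation is preserved because $Q_i$ contained all of $N_i\cap\B(x,r_i)$. The cost is that of a query.
\end{proof}

\begin{corollary}\label{cor:repair}
Fix $\rho>0$. Under Assumption~\ref{ass}, a $\rho$-approximate solution with exact core points, border points, and outliers can be computed in $O(n(1+(\Delta/\epsilon)^D+z)\td)$ time. If $X$ has constant doubling dimension and $\epsilon\ge\delta$, it can be computed in $O(n\log(2+\Phi)\,\td)$ time. This solution is the exact DBSCAN clustering whenever $G_\epsilon$ and $G_{(1+\rho)\epsilon}$ have the same components.
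\end{corollary}

\begin{proof}
The running times come from Theorems~\ref{thm:time} and~\ref{thm:fast}. By Theorem~\ref{thm:correct}, core points connected in $G_\epsilon$ share a label, and core points that share a label are connected in $G_{(1+\rho)\epsilon}$. If the two graphs have the same components, the labels therefore partition the core points into the components of $G_\epsilon$. Each non-core point receives exactly the labels of its core neighbors, so the clusters are exact.
\end{proof}

The condition $\epsilon\ge\delta$ excludes only the case in which no two distinct points are neighbors.

\subsection{Comparison with Earlier Work}

Several ingredients are not new. The plan of clustering a small summary of the core points, the merge at a slightly enlarged radius, and the three-pass layout are from~\cite{msd}. The observation that a cell of diameter at most $\epsilon$ with $k$ points consists of core points underlies the grid methods~\cite{gunawan,gantao} and is also used in~\cite{msd}. Leaders have served as prototypes for a heuristic version of DBSCAN~\cite{rough}, and keeping a bounded number of delegates near each center is a familiar coreset device~\cite{cppu}.

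The simplification lies in how the summary is chosen. In~\cite{msd}, a net is built first, and the summary is repaired wherever a net point turns out not to be a core point. The analysis then follows cover sets and neighboring centers through eight lemmas (Lemmas 1--3 and 8--12 there), and the streaming version needs a separate algorithm. The rule of Algorithm~\ref{alg:thin} leaves nothing to repair. Lemmas~\ref{lem:rep} and~\ref{lem:size} replace that analysis, and every step has the evident cost $O(n|S|\td)$.

\section{Conclusion and Future Work}

The approximate and streaming bounds for metric DBSCAN follow from one greedy rule and a covering argument, while the exact problem is quadratic in the worst case even in doubling dimension two. Two questions remain. Can the labels be output in two passes with $O(M)$ memory? What is the best dependence on $\rho$ in Theorem~\ref{thm:fast}? The analogous question for approximate minimum spanning trees was recently answered in~\cite{hhsy}.

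\end{document}
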